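# Radiative Masses for All Charged Fermions at Weak Coupling in $SU(4)\times SU(2)_L\times SU(2)_R$

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a renormalizable $SU(4)\times SU(2)_L\times SU(2)_R$ model in which gauge invariance alone keeps every quark and charged lepton massless at tree level. All nine masses appear at one loop, and the top quark needs no strong coupling, because its loop generates a mixing with a comparatively light vector-like quark. The mass formulas can be inverted in closed form. They reproduce any given fermion masses, mixing angles and CP phases, including those of the see-saw neutrinos. For the observed spectrum, the nonzero Yukawa couplings behind the charged masses lie between 0.15 and 0.8, compared with 0.03 and 3.5 in the earlier model based on this group. The vacuum is shown to be the global minimum of the tree-level potential.

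## I. Introduction

Eight of the nine charged fermions are much lighter than the weak scale. This has long suggested that their masses are radiative corrections, which are finite whenever the theory admits no tree-level term to absorb a divergence [1]. The top quark does not fit this picture, since its mass shows no trace of a loop factor. Most radiative models therefore give it a tree-level mass [2], as does the recent classification of Stockdale and Volkas [3].

Worah [4] proposed a model with no such exception. It uses the Pati-Salam group [5], three sterile neutrinos, and scalars in the $(4,2,1)$ and $(4,1,2)$, and it imposes no further symmetry. Its spectrum is qualitatively right, but it has $m_e=0.1$ MeV, $|V_{ub}|=0.05$ and small lepton mixing. CP violation was added later [6]. More seriously, the top mass requires ten Yukawa entries equal to 3.5 and quartic couplings of up to 4.

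Later work met the same obstacle. The models of Gabrielli, Marzola and Raidal [7] generate all Yukawa couplings at one loop. As Ref. [8] explains, the top then needs either couplings at the perturbative limit or a trilinear coupling large enough to threaten unitarity. The one-loop top coupling of Bally, Chung and Goertz [9] also relies on strong interactions.

In this paper we remove the obstacle, with the same gauge group as Ref. [4] and again no extra symmetry. We obtain four results:

1) All charged Standard Model fermions are massless at tree level, for every value of the parameters.

2) Explicit couplings reproduce any quark and lepton masses, angles and phases at leading order.

3) The observed values need no Yukawa coupling above 0.8. The nonzero couplings of the charged sector span a factor of about 5, rather than 100.

4) The desired vacuum is the global minimum of the tree-level potential, and is unique up to gauge transformations.

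The price is a larger set of multiplets, with some fermion masses three to four orders of magnitude below the unification scale. We know of no earlier model in which all nine charged masses are radiative at weak coupling.

Several ingredients are borrowed. The loop with a neutral fermion and two mixed scalars is that of Ref. [4]. Masses from mixing with vector-like fermions are the universal see-saw [10], and Ref. [11] uses the same $15$ and $10$ of $SU(4)$ as we do, with tree-level mixing. Scalar quartets coupled to fermion triplets are familiar from neutrino models [12]. The new step is to let $SU(2)_R$ quartets forbid the see-saw mixing at tree level, so that it becomes a finite loop effect.

Sec. II explains the difficulty with the top quark and the way around it. Sec. III defines the model and derives the masses. Sec. IV gives the solution and an example, and Sec. V concludes. The scalar potential is treated in the appendix.

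## II. About a Radiative Top Mass

All fermions will be left-handed Weyl fields. Suppose that $f$ and $f'$ have couplings $-{\cal L}=g\,fNS^*+g'f'N'S'$ to scalars $S,S'$ and to neutral fermions $N,N'$ with real mass matrix ${\cal M}$. The one-loop self-energy at zero momentum adds $\Delta\,ff'$ to $-{\cal L}$, with

$$
\Delta=-\frac{gg'}{16\pi^2}\int_0^\infty dx\,x\left[\frac{\cal M}{x+{\cal M}^2}\right]_{NN'}G_{SS'}(x). \tag{1}
$$

Here $x$ is the squared Euclidean momentum and $G$ is the matrix of scalar propagators.

In the usual mechanism, two scalars of masses $M_1$ and $M_2$ mix through a trilinear coupling $A$ to the Higgs doublet. Summing over neutral fermions of mass $m_i$ gives the Yukawa coupling

$$
y=\frac{A}{16\pi^2}\sum_i g_ig_i'\int_0^\infty dx\,\frac{m_i}{x+m_i^2}\,\frac{x}{(x+M_1^2)(x+M_2^2)}. \tag{2}
$$

The square of the first factor in the integrand integrates to 1. The second factor is at most $1/(x+M_1^2+M_2^2)$. By the Cauchy-Schwarz inequality, the integral is at most $(M_1^2+M_2^2)^{-1/2}$.

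The coupling $A$ is limited by the standard condition against color-breaking minima [13]. Give the three scalars a common modulus $z$, with the phases that lower the energy. Neglecting the weak scale, the potential is $(M_1^2+M_2^2)z^2-2|A|z^3+\lambda_*z^4$, where $\lambda_*$ is the sum of the six quartic couplings among them. This is non-negative only if $|A|^2\le\lambda_*(M_1^2+M_2^2)$. In an absolutely stable vacuum, therefore,

$$
|y|\le\frac{\|g\|\,\|g'\|\sqrt{\lambda_*}}{16\pi^2},\qquad \|g\|^2=\sum_i|g_i|^2. \tag{3}
$$

With $\|g\|=\|g'\|=1$ and unit quartic couplings this gives $|y|<0.016$. The top quark needs $y\simeq0.44$ even at $10^{16}$ GeV.

The bound does not apply if the Higgs boson is attached outside the loop. Take a vector-like quark $U,U^c$ with

$$
-{\cal L}=w\,v_L\,t\,U^c+U\,(M_UU^c-\delta\,t^c), \tag{4}
$$

where $v_L=174$ GeV, and suppose that $\delta$ first appears at one loop. The combination of $t^c$ and $U^c$ orthogonal to the bracket stays light, and

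$$
m_t=w\,v_L\sin\theta,\qquad \tan\theta=\delta/M_U. \tag{5}
$$

This mass vanishes at tree level. The loop factor in $\delta$ is compensated, however, if $U$ is lighter than the particles in the loop. No coupling has to be large.

It remains to forbid a tree-level $\delta$ without a new symmetry. The natural home for $U$ is a $(15,1,1)$, and a scalar $(4,1,2)$ would couple it directly to $t^c$. We therefore replace the $(4,1,2)$ by a $(4,1,4)$.

## III. The Model

### A. Representation

The fields are as follows, with $a,k=1,2,3$.

| Fermions | Representation | Scalars | Representation |
|---|---|---|---|
| $\psi_a$ | $(4,2,1)$ | $L,\ \Lambda^u,\ \Lambda^d,\ \Lambda^e$ | $(4,2,1)$ |
| $\chi_k$ | $(\bar4,1,2)$ | $R,\ T$ | $(4,1,4)$ |
| $s_k,\ n_k$ | $(1,1,1)$ | $\sigma$ (real) | $(1,1,3)$ |
| $\xi_k$ | $(1,1,3)$ | $\phi$ (real) | $(15,1,1)$ |
| $\Sigma$ | $(15,1,1)$ | $\omega$ | $(10,1,1)$ |
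| $\Omega,\ \bar\Omega$ | $(10,1,1),\ (\overline{10},1,1)$ | | |

The families are $\psi=(u,d,\nu,e)$ and $\chi=(u^c,d^c,\nu^c,e^c)$. The remaining fermions form a real representation, so there are no anomalies.

We write $\alpha=(c,4)$ for the $SU(4)$ index, with $c$ a color. The $SU(2)_L$ index is $i=1,2$, and the quartet index is $m=\pm\frac12,\pm\frac32$. A $15$ is a traceless matrix and a $10$ is a symmetric matrix. For any array, $|X|^2$ is the sum of the squared moduli of its entries, and this norm fixes the kinetic terms.

The vacuum expectation values are

$$
\langle\sigma_3\rangle=\langle R_{1/2,\,4}\rangle=v_R,\qquad \langle L_{14}\rangle=v_L\ll v_R. \tag{6}
$$

They preserve color and $Q=T_{3L}+T_{3R}+(B-L)/2$.

*For the most general renormalizable Lagrangian, in any vacuum that preserves color and charge, three families of quarks and charged leptons are massless at tree level.*

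To prove this, divide the multiplets that contain charged fermions into two classes, $\{\psi,\Sigma,\Omega,\bar\Omega\}$ and $\{\chi,\xi\}$. Every member of the first class is an $SU(2)_R$ singlet and an $SU(4)$ non-singlet. Its product with $\chi$ is an $SU(2)_R$ doublet, and there is no doublet scalar. Its product with $\xi$ is an $SU(2)_R$ triplet that carries $SU(4)$ charge, whereas the only triplet scalar is an $SU(4)$ singlet. Hence no bare mass or Yukawa coupling joins the two classes.

The first class contains three more fields with the charges of $u$ than with those of $u^c$, and the second class has the opposite excess. The same holds for $d$ and $e$. The excess fields have no partners and remain massless. Since no parameter can give them a tree-level mass, their radiative masses are finite [1].

### B. Interactions

We now choose a point in parameter space at which the loops are simple. Couplings that are not displayed are set to zero. The argument just given does not depend on this choice.

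**i. Fermion-Higgs.** We take

$$
\begin{aligned}
-{\cal L}={}&\sum_{f=u,d,e}(\kappa_f)_{ak}\,\Lambda^{f\dagger}\psi_a s_k+\rho_k\,\chi_k\xi_kT+\eta_k\,s_k\,\sigma\!\cdot\!\xi_k+\tfrac12\bar m_k(s_ks_k-\xi_k\!\cdot\!\xi_k)\\
&+y_{\Sigma a}L^\dagger\Sigma\,\psi_a+y_{\Omega a}\bar\Omega^{\alpha\beta}(\psi_{a2\alpha}L_{1\beta}-\psi_{a1\alpha}L_{2\beta})+h\,s_3\,{\rm tr}(\Sigma\phi+\Omega\omega^\dagger)\\
&+\tfrac12M_\Sigma\,{\rm tr}\,\Sigma^2+M_\Omega\,{\rm tr}\,\Omega\bar\Omega+(\kappa_\nu)_{ak}L^\dagger\psi_an_k+\tfrac12M_nn_kn_k+{\rm h.c.}
\end{aligned} \tag{7}
$$

The matrices $\kappa$ and the vectors $y_\Sigma,y_\Omega$ are complex. All other parameters are positive.

Denote the $m=\frac12$ components of $T$ by $T_u,T_\nu$ and the $m=-\frac12$ components by $T_d,T_e$. The Clebsch-Gordan coefficients that couple them to the neutral field $\xi^0$ are equal. We normalize the invariant so that

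$$
\chi\xi T\supset\xi^0(u^cT_u+\nu^cT_\nu+d^cT_d+e^cT_e).
$$

For each $f=u,d,e$, let $\Lambda_f$ be the component of $\Lambda^f$ with the charges of $f$. There is also a heavy fermion $F$ and a scalar $S_f$ with those charges:

$$
\begin{aligned}
U&=\Sigma_c{}^4,& D&=\sqrt2\,\Omega_{c4},& E&=\Omega_{44},\\
S_u&=\phi_c{}^4,& S_d&=\sqrt2\,\omega_{c4},& S_e&=\omega_{44}.
\end{aligned}
$$

The three sectors then have the same form,

$$
-{\cal L}\supset f^T\kappa_f\,s\,\Lambda_f^*+\rho_kf^c_k\xi^0_kT_f+h\,s_3F\,S_f^*+v_L\,f^Tw_fF^c+M_FFF^c, \tag{8}
$$

where $w_u=y_\Sigma$, $w_d=y_\Omega/\sqrt2$, $w_e=y_\Omega$ and $M_D=M_E=M_\Omega$.

Each pair $(s_k,\xi_k^0)$ has the mass matrix

$$
{\cal M}_k=\begin{pmatrix}\bar m_k&\mu_k\\ \mu_k&-\bar m_k\end{pmatrix},\qquad \mu_k=\eta_kv_R. \tag{9}
$$

Its square is $m_k^2=\bar m_k^2+\mu_k^2$ times the unit matrix. The fermion line in Eq. (1) is therefore ${\cal M}_k/(x+m_k^2)$.

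**ii. Higgs-Higgs.** The potential is a sum of squares, written out in the appendix. We show there that Eq. (6) is its global minimum. To first order in $v_L$, the mass terms in sector $f$ are

$$
M^2|\Lambda_f|^2+M_{Tf}^2|T_f|^2+|MS_f-c_fT_f|^2+a_fb_fv_Lv_R(\Lambda_f^*T_f+{\rm h.c.}). \tag{10}
$$

Here $M$ is a bare mass, the $a$'s and $b$'s are dimensionless, and

$$
\begin{aligned}
M_{Tu}^2&=M^2+a_u^2v_R^2,& c_u&=a_\phi v_R,\\
M_{Td}^2&=M^2+(a_d^2+a_e^2)v_R^2,& c_d&=a_\omega v_R/\sqrt2,\\
M_{Te}^2&=M^2+a_e^2v_R^2,& c_e&=a_\omega v_R.
\end{aligned} \tag{11}
$$

No other scalar mixes with $T_f$. Inverting Eq. (10) gives

$$
G_{TT}=\frac{x+M^2}{\Pi_f},\qquad G_{ST}=\frac{Mc_f}{\Pi_f},\qquad G_{\Lambda T}=-\frac{a_fb_fv_Lv_R}{\Pi_f}, \tag{12}
$$

where

$$
\Pi_f(x)=(x+M^2)(x+M_{Tf}^2)+c_f^2\,x. \tag{13}
$$

### C. Fermion Masses

We keep each entry of the mass matrices at the first order in which it appears. The one exception is $M_\Sigma$, which will be as small as a one-loop term. We include its one-loop correction and use the corrected mass $M_U$ of $U$ as the input parameter.

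The diagrams are easy to enumerate. At our chosen point the Lagrangian is even under a sign change of $s,\xi,\Lambda^f,T,\phi,\omega$, so loops give these scalars no vacuum expectation value. The field $\chi$ then has no tree-level mass term, and gauge boson exchange cannot flip its chirality. Its only other vertex is $\chi\xi T$.

A diagram that connects $f^c_k$ to $f$ or to $F$ must therefore contain the line from $\xi_k^0$ to $s_k$. Its scalar line is $G_{\Lambda T}$ in the first case and $G_{ST}$ in the second. There is no one-loop kinetic mixing of $f^c$ with $F^c$, because ${\cal M}_k^2$ is diagonal.

Define

$$
\langle g\rangle_k=\frac1{16\pi^2}\int_0^\infty\frac{x\,g(x)\,dx}{x+m_k^2}.
$$

Equations (1), (8), (9) and (12) give

$$
-{\cal L}_{\rm mass}=v_L\,f_a\Big[\sum_k(\kappa_f)_{ak}K_{fk}\,f^c_k+w_{fa}F^c\Big]+F\,(M_FF^c-\delta_ff_3^c), \tag{14}
$$

with

$$
K_{fk}=a_fb_fv_R\,\rho_k\mu_k\,\langle1/\Pi_f\rangle_k,\qquad \delta_f=h\,\rho_3\mu_3\,Mc_f\,\langle1/\Pi_f\rangle_3. \tag{15}
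$$

Both are finite and strictly positive. Writing $\Pi_f=(x+r_+)(x+r_-)$, partial fractions give

$$
J_{fk}\equiv16\pi^2\langle1/\Pi_f\rangle_k=\frac1{r_+-r_-}\left[\frac{r_+\ln(m_k^2/r_+)}{m_k^2-r_+}-\frac{r_-\ln(m_k^2/r_-)}{m_k^2-r_-}\right]. \tag{16}
$$

We remove the heavy state as in Eq. (5), with $\tan\theta_f=\delta_f/M_F$. The Standard Model Yukawa matrices are then

$$
Y_f=\kappa_f\,{\rm diag}(K_{f1},K_{f2},K_{f3}\cos\theta_f)+(0,\ 0,\ w_f\sin\theta_f), \tag{17}
$$

where the last term lists the three columns of a matrix.

The light neutrinos get Majorana masses from the see-saw [14]. The term $L^\dagger\Sigma\psi$ couples $\nu$ to the neutral color singlet $\Sigma^0$ with a factor $\sqrt3/2$ in magnitude. Exchange of $n_k$ and $\Sigma^0$ gives

$$
m_\nu=-v_L^2\left[\frac{\kappa_\nu\kappa_\nu^T}{M_n}+\frac34\,\frac{y_\Sigma y_\Sigma^T}{M_*}\right]. \tag{18}
$$

The effective mass $M_*$ includes the one-loop mixing of $\Sigma^0$ with $\nu_3^c$, and is given in Eq. (A5). The appendix also shows that all three $\nu^c$ acquire one-loop Majorana masses.

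## IV. The Complete Solution

The quantities $K_{fk}$, $\theta_f$ and $M_*$ do not depend on the four matrices $\kappa$. Equations (17) and (18) can therefore be inverted.

*Let $Y_u,Y_d,Y_e$ be any complex $3\times3$ matrices, and let $m_\nu$ be any complex symmetric matrix. Fix all parameters other than the $\kappa$'s, with $M_*\ne0$. The model reproduces these four matrices at leading order if*

$$
\kappa_f=\big[Y_f-(0,0,w_f\sin\theta_f)\big]\,{\rm diag}(K_{f1},K_{f2},K_{f3}\cos\theta_f)^{-1} \tag{19}
$$

*and $\kappa_\nu={\cal U}\sqrt{\cal D}$, where*

$$
{\cal U}\,{\cal D}\,{\cal U}^T=-M_n\left[\frac{m_\nu}{v_L^2}+\frac34\,\frac{y_\Sigma y_\Sigma^T}{M_*}\right]. \tag{20}
$$

The inverse in Eq. (19) exists because $K_{fk}>0$ and $\cos\theta_f>0$. Equation (20) is the Takagi factorization, with ${\cal U}$ unitary and ${\cal D}$ diagonal and non-negative. It exists for every complex symmetric matrix, and its use here is the usual see-saw inversion [15]. Substitution into Eqs. (17) and (18) completes the proof.

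We now show that the observed spectrum gives small couplings of similar size. As targets we take rounded Standard Model Yukawa couplings near $10^{16}$ GeV (precise values are tabulated in Ref. [16]):

$$
\begin{aligned}
Y_u&=V_{KM}^T\,{\rm diag}(2.8\times10^{-6},\ 1.4\times10^{-3},\ 0.44),\\
Y_d&={\rm diag}(6.5\times10^{-6},\ 1.3\times10^{-4},\ 6.0\times10^{-3}),\\
Y_e&={\rm diag}(2.7\times10^{-6},\ 5.7\times10^{-4},\ 9.6\times10^{-3}),\\
m_\nu&=V_\nu^*\,{\rm diag}(m_{\nu_1},m_{\nu_2},m_{\nu_3})\,V_\nu^\dagger .
\end{aligned} \tag{21}
$$

Here $V_{KM}$ and $V_\nu$ are the quark and lepton mixing matrices, with all their phases. The coupling sizes found below hold for any values of these matrices.

Our inputs are the following, with all masses in units of $M=10^{16}$ GeV.

i) Higgs sector.

$$
v_R=4,\quad a_u=a_\phi=\tfrac12,\quad a_d=a_e=\tfrac14,\quad a_\omega=\tfrac34,\quad b_u=0.7,\quad b_d=b_e=0.6.
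$$

ii) Yukawa couplings and neutral fermion masses.

$$
h=0.6,\quad \rho=(0.18,\ 0.75,\ 0.75),\quad \eta_1=0.15,\quad\eta_2=0.75,
$$

$$
m_k^2=(144,\ 10,\ 10),\quad \bar m_3=0.2.
$$

These imply $\mu_k=(0.6,\ 3,\ 3.156)$ and $\eta_3=0.789$.

iii) Lighter fermion masses.

$$
M_U=1.63\times10^{-3},\quad M_\Omega=0.1,\quad M_n=0.01.
$$

Equations (13), (15) and (16) then give:

| $f$ | $\Pi_f$ | $J_{f1}$ | $J_{f2}=J_{f3}$ | $16\pi^2K_{f1}$ | $16\pi^2K_{f2}$ | $\delta_f$ | $\sin\theta_f$ |
|---|---|---|---|---|---|---|---|
| $u$ | $x^2+10x+5$ | 0.01912 | 0.09047 | 0.002890 | 0.2850 | 0.00163 | 0.707 |
| $d$ | $x^2+8.5x+3$ | 0.02018 | 0.09968 | 0.001308 | 0.1346 | 0.00190 | 0.0190 |
| $e$ | $x^2+12x+2$ | 0.01850 | 0.08714 | 0.001199 | 0.1176 | 0.00235 | 0.0235 |

We choose $y_\Sigma$ and $y_\Omega$ so that the mixing term supplies the whole third column of $Y_u$ and of $Y_e$. This requires

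$$
\|y_\Sigma\|=\frac{0.44}{0.707}=0.62,\qquad \|y_\Omega\|=\frac{0.0096}{0.0235}=0.41. \tag{22}
$$

The same $y_\Omega$ contributes $5.49\times10^{-3}$ to the bottom coupling. The remaining $0.51\times10^{-3}$ comes from the third column of $\kappa_d$, for which $16\pi^2K_{d3}=0.1416$.

The columns of each $\kappa_f$ in Eq. (19) are orthogonal, so their lengths are its singular values. The nonzero ones are

$$
\kappa_u:\ 0.153,\ 0.78;\qquad \kappa_d:\ 0.78,\ 0.153,\ 0.57;\qquad \kappa_e:\ 0.36,\ 0.77. \tag{23}
$$

For the neutrinos, Eq. (A5) gives $M_*=1.6\times10^{14}$ GeV, and the $\Sigma^0$ term of Eq. (18) has norm 0.055 eV. Suppose that the running neutrino masses are at most 0.1 eV. The triangle inequality applied to Eq. (20) then gives

$$
\|\kappa_\nu\|^2\le\frac{M_n\,(0.155\ {\rm eV})}{v_L^2}=0.51. \tag{24}
$$

This holds for either mass ordering and for all angles and phases.

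Thus every nonzero Yukawa coupling behind the charged masses lies between 0.15 and 0.8, with matrices measured by their singular values. The neutrino couplings obey the same upper limit. The constants $a$ and $b$, whose products are the quartic couplings in the loops, lie between 0.25 and 0.75. No charged mass results from a cancellation.

The size of a coupling depends on normalization, so we also compare loop corrections directly. The Yukawa contribution to a fermion's one-loop anomalous dimension is $\gamma=\sum|{\rm vertex}|^2/32\pi^2$, summed over the states in the loop. In Ref. [4] the third sterile neutrino couples with strength 3.5 to four scalar multiplets of eight components each. In our model the largest value belongs to $s_3$. The two results are

$$
\gamma_{[4]}\ge\frac{4\cdot8\cdot3.5^2}{32\pi^2}=1.2,\qquad \gamma_{s_3}=\frac{(15+10)h^2+8(0.57)^2+3\eta_3^2}{32\pi^2}=0.043. \tag{25}
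$$

The first gives no reason to trust the loop expansion, while the second is about thirty times smaller.

These results have limits. The model accommodates the masses and does not predict them. Part of the hierarchy resides in the fermion masses of input iii), most notably $M_U\simeq4\times10^{-4}\,v_R$. This value needs no cancellation, since its correction is of order $h^2\bar m_3/16\pi^2\simeq0.3\,M_U$. We set many allowed couplings to zero and have not determined how large they may be. As in Ref. [4], $v_L\ll v_R$ is tuned and Planck-suppressed operators are ignored. Unlike Ref. [4], we do not require $g_L=g_R$.

We have also omitted higher loops and the running between $M_U$ and $v_R$. We expect them to shift the couplings in Eqs. (22) and (23) by ten to twenty percent. Finally, our statement about the vacuum is a tree-level one, and we do not fit the Higgs boson mass. The familiar question of the sign of the running Higgs quartic coupling at high scales remains open here, as it is in the Standard Model.

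## V. Conclusions

A radiative top mass does not require strong coupling. If $SU(4)\times SU(2)_R$ is broken by a quartet and a triplet of $SU(2)_R$, gauge invariance forbids both the charged fermion masses and the see-saw mixings that would induce them. Both arise at one loop. A light vector-like quark then turns a loop-sized mixing into the top mass and avoids the bound (3).

The resulting formulas can be solved for arbitrary masses, mixing angles and CP phases. The observed charged spectrum follows from Yukawa couplings that are below 0.8 and within a factor of about five of each other.

## Appendix

We first give the potential and locate its minimum. Define the $4\times4$ matrices

$$
\begin{aligned}
W_\alpha{}^\beta&=\sum_mT_{m\alpha}R^*_{m\beta},& Z_{\alpha\beta}&=\sum_m(-1)^{m+1/2}\,T_{m\alpha}R_{-m,\beta},\\
B_\alpha{}^\beta&=\sum_i\Lambda^u_{i\alpha}L^*_{i\beta},& P^f_{\alpha\beta}&=\Lambda^f_{2\alpha}L_{1\beta}-\Lambda^f_{1\alpha}L_{2\beta}\quad(f=d,e).
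\end{aligned}
$$

Also set $P^u=B-({\rm tr}\,B){\bf 1}$ and $C=b_dP^d+a_dZ$. All of these are singlets of both $SU(2)$ groups. The potential is ${\cal V}_1+{\cal V}_2$, with

$$
\begin{aligned}
{\cal V}_1={}&\lambda\Big[(|\sigma|^2-v_R^2)^2+(|R|^2-v_R^2)^2+\big|(\sigma\!\cdot\!{\bf J}-\tfrac12v_R)R\big|^2\\
&\qquad+\sum_{i,m,\,\alpha<\beta}|L_{i\alpha}R_{m\beta}-L_{i\beta}R_{m\alpha}|^2\Big]+\lambda_L(|L|^2-v_L^2)^2
\end{aligned} \tag{A1}
$$

and

$$
\begin{aligned}
{\cal V}_2={}&M^2\Big(|T|^2+\sum_f|\Lambda^f|^2\Big)+|b_uP^u+a_uW|^2+\tfrac12|C-C^T|^2+|b_eP^e+a_eZ^T|^2\\
&+\tfrac12\big|M\phi-a_\phi(W+W^\dagger)_0\big|^2+\big|M\omega-\tfrac12a_\omega(Z+Z^T)\big|^2 .
\end{aligned} \tag{A2}
$$

Here ${\bf J}$ denotes the spin-$\frac32$ generators, and the subscript 0 removes the trace. The constants $\lambda$ and $\lambda_L$ are positive and do not enter the fermion masses at this order. Every term is gauge invariant, non-negative and at most quartic. The global minima are therefore the common zeros of all the terms.

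The first term of ${\cal V}_2$ forces $T=\Lambda^f=0$, and the last two then force $\phi=\omega=0$. In ${\cal V}_1$, the first term lets us rotate $\sigma$ to $(0,0,v_R)$. The third term then allows only the $m=\frac12$ components of $R$. They form an $SU(4)$ vector of length $v_R$, which we rotate to the fourth direction. The fourth term now gives $L_{ic}=0$. Finally, $L_{i4}$ is a doublet of length $v_L$, which $SU(2)_L$ brings to the form (6). The global minimum is thus a single gauge orbit.

There are no accidental massless scalars. The quadratic part of ${\cal V}_2$ is positive definite in $T,\Lambda^f,\phi,\omega$. The linearized zero conditions of ${\cal V}_1$ leave free only two components of $\sigma$, seven of $R_{1/2,\alpha}$ and three of $L_{i4}$. These twelve modes are the Goldstone bosons of the $21-9$ broken generators.

To obtain Eq. (10), insert the vacuum values of $L$ and $R$ into ${\cal V}_2$. Only the fourth columns of $W$, $Z$, $B$ and $P^{d,e}$ survive. They equal $v_RT_{1/2,\alpha}$, $v_RT_{-1/2,\alpha}$, $v_L\Lambda^u_{1\alpha}$ and $v_L\Lambda^{d,e}_{2\alpha}$, respectively. The trace subtraction makes the $(4,4)$ entry of $P^u$ vanish, while $P^e$ overlaps $Z^T$ only in the $(4,4)$ entry. Apart from diagonal masses of order $v_L^2$, the three squares in the first line of Eq. (A2) become

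$$
\sum_f|b_fv_L\Lambda_f+a_fv_RT_f|^2+a_u^2v_R^2|T_\nu|^2+a_e^2v_R^2|T_d|^2 .
$$

The second line contains $\sum_f|MS_f-c_fT_f|^2$. Together these give Eqs. (10) and (11).

We turn to the neutral sector. Write $T_\nu=(p+iq)/\sqrt2$, and let $\phi^0$ and $\Sigma^0$ multiply ${\rm diag}(1,1,1,-3)/\sqrt{12}$. The mass terms are

$$
\tfrac12M_{Tu}^2(p^2+q^2)+\tfrac12(M\phi^0+c_0\,p)^2,\qquad c_0^2=\tfrac32c_u^2. \tag{A3}
$$

Let $\Pi_0$ be $\Pi_u$ with $c_u$ replaced by $c_0$. The propagators we need are

$$
G_{\phi p}=-\frac{Mc_0}{\Pi_0},\qquad G_{pp}-G_{qq}=-\frac{c_0^2\,x}{(x+M_{Tu}^2)\Pi_0},\qquad G_{\phi\phi}=\frac{1+M^2c_0^2/\Pi_0}{x+M^2}.
$$

The propagator of $S_u$ has the last form, with $c_u$ and $\Pi_u$.

The neutral components of the $\Lambda^f$ do not mix with these fields, and their real and imaginary parts are degenerate. They therefore generate no $\nu\nu^c$ or $\nu\nu$ mass. Loops of $\xi^\pm$ give no $\nu^c\nu^c$ mass, because $T_{\pm3/2}$ mix with nothing.

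Equation (1) gives the remaining entries. These are the $\Sigma^0\nu_3^c$ mixing $\delta_0$, the Majorana masses $N_k$ of the $\nu^c_k$, and the mass $M_0$ of $\Sigma^0$:

$$
\begin{aligned}
\delta_0&=\tfrac1{\sqrt2}\,h\rho_3\mu_3Mc_0\,\langle1/\Pi_0\rangle_3,\\
N_k&=-\tfrac12\rho_k^2\,\bar m_kc_0^2\,\Big\langle\frac{x}{(x+M_{Tu}^2)\Pi_0}\Big\rangle_k,\\
M_0&=M_U-h^2\bar m_3M^2\,\Big\langle\frac{c_0^2/\Pi_0-c_u^2/\Pi_u}{x+M^2}\Big\rangle_3 .
\end{aligned} \tag{A4}
$$

All three expressions are finite, and $N_k\neq0$. Inverting the mass matrix of $(\Sigma^0,\nu_3^c)$ gives the effective mass in Eq. (18),

$$
M_*=M_0-\delta_0^2/N_3. \tag{A5}
$$

For the inputs of Sec. IV, $\Pi_0=x^2+12x+5$. The three averages in Eq. (A4), taken at $k=3$ and multiplied by $16\pi^2$, are 0.0838, 0.0556 and 0.0172. In units of $M$ this gives $\delta_0=1.30\times10^{-3}$, $N_3=-1.19\times10^{-4}$ and $M_0=1.62\times10^{-3}$, so that $M_*=0.016$.
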